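\documentclass[11pt]{amsart}
\usepackage[hmargin=30mm,vmargin=27mm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\inv}{^{-1}}
\newcommand{\Hecke}{\mathscr H}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\emf}[1]{{\bfseries\emph{#1}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\begin{document}
\title{Non-unitarisable representations of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixmier's unitarisability problem was recently solved for discrete groups; we take it up for locally compact groups. We prove that a group is amenable if and only if it is unitarisable and inner amenable, and that an exact, totally disconnected, unitarisable group has an injective von Neumann algebra. A second construction, based on a Hardy inequality, solves the problem for groups with rapid decay and for Gelfand pairs. The general case remains open.
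\end{abstract}
\maketitle

\section{Introduction}
A representation on a Hilbert space is \emf{unitarisable} if it preserves an inner product equivalent to the given one. A group is \emf{unitarisable} if all its uniformly bounded representations are so. In 1950, M.~Day~\cite{Day} and J.~Dixmier~\cite{Dix} proved that amenable groups have this property, and Dixmier asked about the converse. The first non-unitarisable group to be found was $\mathrm{SL}_2(\RR)$~\cite{EhM}.

Later progress has mostly concerned discrete groups. By orienting invariant random forests, I.~Epstein and N.~Monod~\cite{EM} showed that a residually finite group with positive first $L^2$-Betti number is not unitarisable. With D.~Osin's groups~\cite{Osin}, their criterion gave the first examples without free subgroups. Wreath products were treated in~\cite{MO}. Finally, a 2026 preprint of OpenAI~\cite{OAI} proved that every unitarisable \emph{discrete} group is amenable.

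For locally compact groups the question is open; see~\cite{KY}, and~\cite{GM} for a partial answer using wreath products. No reduction to the discrete case is available, since unitarisability is not known to pass to closed subgroups. From now on, groups are locally compact and second countable, Hilbert spaces are separable and representations are strongly continuous.

\medskip
A group $G$ is \emf{inner amenable} if $L^\infty(G)$ has a mean invariant under conjugation. Every discrete group is inner amenable in this sense, so the following contains the theorem of~\cite{OAI}.

\begin{thm}\label{thm:inner}
A group is amenable if and only if it is unitarisable and inner amenable.
\end{thm}

The next result is aimed at groups far from inner amenability. Let $\lambda$ and $\rho$ be the left and right regular representations. A group generated by a compact symmetric identity neighbourhood $V$ has \emf{rapid decay} if $\|\lambda(f)\|/\|f\|_2$ is bounded by a polynomial in $R$ for $f$ supported on $V^R$. A compact subgroup $K<G$ gives a \emf{Gelfand pair} if the convolution algebra $C_c(K\backslash G/K)$ is commutative.

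\begin{thm}\label{thm:hardy}
Let $G$ be a group that has rapid decay or belongs to a Gelfand pair $(G,K)$. If $G$ is unitarisable, then it is amenable.
\end{thm}

Theorem~\ref{thm:inner} follows from a restriction that holds for all unitarisable groups. It involves the \emf{conjugation representation} $\gamma(g)=\lambda(g)\rho(g)$ on $L^2(G)$.

\begin{thm}\label{thm:conj}
If $G$ is unitarisable, then $\|\gamma(\mu)\|=\|\lambda(\mu)\|$ for every finitely supported probability measure $\mu$ on $G$.
\end{thm}

This is the smallest value that $\|\gamma(\mu)\|$ can take in any group. Under a mild assumption, we obtain a structural conclusion about $\VN(G)=\lambda(G)''$.

\begin{thm}\label{thm:inj}
Let $G$ be an exact totally disconnected group. If $G$ is unitarisable, then $\VN(G)$ is injective.
\end{thm}

This fits with the theorem of Lau and Paterson~\cite{LP} that amenability is equivalent to the conjunction of inner amenability and injectivity of $\VN(G)$.

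\medskip
The groups for which Dixmier's question has a positive answer form a class closed under extensions and increasing unions of open subgroups. This leads to the following list.

\begin{cor}\label{cor:list}
Unitarisability is equivalent to amenability for:
\begin{enumerate}
\item[(i)] Lie groups, connected or not;
\item[(ii)] elementary totally disconnected groups in the sense of~\cite{Wes};
\item[(iii)] totally disconnected groups with a compact open subgroup that is linear over a local field, such as $p$-adic Lie groups;
\item[(iv)] unimodular totally disconnected hyperbolic groups;
\item[(v)] closed type-preserving groups acting strongly transitively on thick locally finite buildings, such as complete Kac--Moody groups over finite fields.
\end{enumerate}
\end{cor}

The simple Lie and algebraic groups occurring in (i) and (iii) can also be handled by classical representation theory, and we claim no novelty for them.

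\medskip
The proof of Theorem~\ref{thm:conj} borrows the central device of~\cite{OAI}: one orients a graph, weights its edges with random rank-one matrices and compares the orientation with its translates. What we add is a family of biased orientations and a way of exploiting them without a trace. For Theorem~\ref{thm:inj}, orientations give way to the row--column decompositions that Pisier related to injectivity~\cite{Pis95}. Theorem~\ref{thm:hardy} uses a different operator, the commutator of a random walk with the logarithm of a superharmonic function.

Section~\ref{sec:almost} collects preliminaries. Theorems~\ref{thm:conj} and~\ref{thm:inner} are proved in Section~\ref{sec:conj}, Theorem~\ref{thm:inj} in Section~\ref{sec:inj}, Theorem~\ref{thm:hardy} in Sections~\ref{sec:gelfand} and~\ref{sec:RD}, and the corollary in Section~\ref{sec:ex}. We do not settle the problem for all locally compact groups. Section~\ref{sec:further} shows that the regular representation alone cannot do so.

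\section{Almost invariant operators}\label{sec:almost}
Given a unitary representation $\pi$ and an operator $A$ on its space, write $gA=\pi(g)A\pi(g)\inv$ and $\osc(A)=\sup_g\|A-gA\|$. The following is classical; compare~\cite{BF,EM,OAI}.

\begin{lem}\label{lem:C}
If $G$ is unitarisable, there is $C\geq1$ such that for all $\pi$ and $A$ there is $F\in\pi(G)'$ with $\|A-F\|\leq C\osc(A)$.
\end{lem}

\begin{proof}
Otherwise there are $\pi_j$ and $A_j$ with $\osc(A_j)\leq1$ and with $A_j$ at distance at least $j$ from $\pi_j(G)'$. Set $\pi=\bigoplus\pi_j$ and $D(g)=\bigoplus(A_j-gA_j)$. Then
$$g\longmapsto\begin{pmatrix}\pi(g)&D(g)\pi(g)\\0&\pi(g)\end{pmatrix}$$
is a uniformly bounded representation. As it is unitarisable, its first summand has a closed invariant complement. This complement is the graph of a bounded operator $Z$, and its invariance means $D(g)=Z-gZ$. If $Z_j$ is the $j$th diagonal block of $Z$, then $A_j-Z_j$ is invariant. Hence $j\leq\|Z\|$ for all $j$, which is absurd.
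\end{proof}

The letter $C$ will always denote this constant. Taking corners, the lemma also applies to operators between two representations.

For a finite tuple $x=(x_i)$ of operators, put $\row(x)=\|\sum x_ix_i^*\|^{1/2}$ and $\col(x)=\|\sum x_i^*x_i\|^{1/2}$.

\begin{lem}\label{lem:coeff}
Let $G$ be unitarisable and let $A_1,\dots,A_n$ be operators on the space of $\pi$. Let $c_1,\dots,c_n$ be $k\times k'$ matrices, orthonormal for the Hilbert--Schmidt norm, and put $\beta=\osc(\sum A_i\otimes c_i)$. Then there are $F_i\in\pi(G)'$ with
$$\row(A-F)\leq C\beta\sqrt k,\qquad\col(A-F)\leq C\beta\sqrt{k'}.$$
\end{lem}

\begin{proof}
Write $\sum A_i\otimes c_i$ as the sum of an invariant operator and an operator $Z$ of norm at most $C\beta$. Let $F_i$ and $Z_i=A_i-F_i$ be the coefficients of these two operators along $c_i$. Bessel's inequality gives
$$\sum_i\|Z_i\xi\|^2\leq\sum_{j=1}^{k'}\|Z(\xi\otimes e_j)\|^2\leq k'\|Z\|^2\|\xi\|^2.$$
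The row estimate is obtained in the same way from $Z^*$.
\end{proof}

\begin{lem}\label{lem:sub}
Unitarisability passes to quotients, to open subgroups and to closed normal subgroups.
\end{lem}

\begin{proof}
The case of quotients is clear. Let $H<G$ be open, or closed and normal, so that $G/H$ has an invariant measure. Let $\pi$ be a uniformly bounded representation of $H$ on $W$. Choose a Borel section $\sigma\colon G/H\to G$ with $\sigma(H)=e$. The induced representation
$$(\Pi(g)f)(x)=\pi\big(\sigma(x)\inv g\,\sigma(g\inv x)\big)f(g\inv x)$$
on $L^2(G/H;W)$ is uniformly bounded and measurable, hence continuous. Thus there is a positive invertible $S$ with $\Pi(g)^*S\,\Pi(g)=S$ for all $g$. If $H$ is open, we are done because $\pi$ is a subrepresentation of $\Pi|_H$.

If $H$ is normal, then $\Pi(H)$ commutes with $L^\infty(G/H)$. Average $S$ over the abelian unitary group of that algebra. We obtain a decomposable, positive, invertible operator $(S_x)$ whose form is still $H$-invariant. For almost every $x$, the form of $S_x$ is invariant under $\pi(\sigma(x)\inv h\,\sigma(x))$ for $h$ in a countable dense subset of $H$. By continuity it is invariant under $\pi(H)$.
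\end{proof}

\section{Orientations and conjugation}\label{sec:conj}
The next lemma is the one used in~\cite{OAI}, up to constants. We include its standard proof.

\begin{lem}\label{lem:frame}
Let $n\geq2$, $p\geq1$ and $k=\lceil p\log(9n)\rceil$. There are unit vectors $v_1,\dots,v_n\in\CC^k$ such that $\sum_{i\in I}|\langle v,v_i\rangle|^2\leq36\|v\|^2$ whenever $v\in\CC^k$ and $|I|\leq p$.
\end{lem}

\begin{proof}
Give the $v_i$ independent uniform coordinates $\pm k^{-1/2}$. It suffices to treat sets $I$ of size $\min(\lfloor p\rfloor,n)$. For unit vectors $\alpha\in\RR^I$ and $v\in\RR^k$, Hoeffding's inequality bounds the probability that $\sum_I\alpha_i\langle v,v_i\rangle>3$ by $e^{-9k/2}$. The unit sphere of $\RR^m$ has a $\frac14$-net with at most $9^m$ points. Since $(9n)^p\,9^ke^{-9k/2}<1$, some choice of signs avoids this event for all $I$ and all $\alpha,v$ in such nets. Each real matrix $(v_i)_{i\in I}$ then has norm at most $6$.
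\end{proof}

We now decompose the right translations into a row part and a column part, \emph{within the commutant of $\lambda$} and with any prescribed bias $t$.

\begin{prop}\label{prop:split}
If $G$ is unitarisable, there is a constant $C_1\geq2$ with the following property. Let $s_1,\dots,s_n\in G$ with $n\geq2$, let $P=\sum_i(\rho(s_i)+\rho(s_i)\inv)$ and let $r=2\|P\|$. For every $t>0$ there are $F_i\in\lambda(G)'$ with
\begin{equation}\label{eq:split}
\row(F)^2\leq C_1\,\frac rt\log n,\qquad\col(\rho(s)-F)^2\leq C_1\,rt\log n.
\end{equation}
\end{prop}

\begin{proof}
Choose a strictly positive $w_0\in L^2(G)$ and set $w=\sum_{j\geq0}(P/r)^jw_0$, so that $Pw\leq rw$. Let $a_i$ be the indicator function of $\{\rho(s_i)w>tw\}$, viewed as a multiplication operator. Then $b_i=\rho(s_i)\inv(1-a_i)\rho(s_i)$ is the indicator function of $\{w\leq t\rho(s_i)\inv w\}$. Therefore
\begin{equation}\label{eq:mask}
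\sum_ia_i\leq p:=r/t,\qquad\sum_ib_i\leq p':=rt.
\end{equation}
The operators $A_i=a_i\rho(s_i)$ thus satisfy $\row(A)^2\leq p$ and $\col(\rho(s)-A)^2\leq p'$. If $p<1$, all $a_i$ vanish; if $p'<1$, all $b_i$ vanish. In both cases we can take $F=A$.

Otherwise, let $v_i\in\CC^k$ and $v_i'\in\CC^{k'}$ be given by Lemma~\ref{lem:frame} for $p$ and $p'$. Let $z$ be the diagonal matrix of all $n$th roots of unity. The $kn\times k'n$ matrices
$$c_i=n^{-1/2}\,v_i(v_i')^*\otimes z^i$$
are orthonormal. We claim that $\osc(\sum A_i\otimes c_i)\leq72\,n^{-1/2}$.

Fix $g\in G$. Then $gA_i=a_i'\rho(s_i)$, where the left translates $a_i',b_i'$ of $a_i,b_i$ also satisfy~\eqref{eq:mask}. Write
$$a_i-a_i'=a_i(1-a_i')-(1-a_i)a_i'$$
and let $m_i$ denote either of the two products. In both cases, $\sum m_i\leq p$ and $\sum\rho(s_i)\inv m_i\rho(s_i)\leq p'$. Given $\xi\in L^2(G;\CC^{k'})$ and $\eta\in L^2(G;\CC^k)$, put $\xi_i=\langle\xi(\cdot),v_i'\rangle$ and $\eta_i=\langle\eta(\cdot),v_i\rangle$. Applying Lemma~\ref{lem:frame} pointwise, we find
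$$\sum_i|\langle m_i\rho(s_i)\xi_i,\eta_i\rangle|\leq\Big(\sum_i\|m_i\rho(s_i)\xi_i\|^2\Big)^{1/2}\Big(\sum_i\|m_i\eta_i\|^2\Big)^{1/2}\leq36\,\|\xi\|\,\|\eta\|.$$
As $z$ is a diagonal unitary, the claim follows.

Lemma~\ref{lem:coeff} now gives invariant $F_i$ with $\row(A-F)\leq72C\sqrt k$ and $\col(A-F)\leq72C\sqrt{k'}$. Since $k\leq6p\log n$ and $k'\leq6p'\log n$, this proves~\eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Take a tuple $s_1,\dots,s_n$ with $n\geq2$ that is invariant under inversion, counting multiplicities. Then $r=4\|\sum\rho(s_i)\|\geq1$. Let $\ell=\lceil\log_2n\rceil$. For $|j|<\ell$, let $F^{(j)}$ be the tuple given by Proposition~\ref{prop:split} for $t=2^j$. Put $F^{(-\ell)}=\rho(s)$ and $F^{(\ell)}=0$; these also satisfy~\eqref{eq:split} for $t=2^{-\ell}$ and $t=2^\ell$ respectively. The differences $D^{(j)}=F^{(j)}-F^{(j+1)}$, for $-\ell\leq j<\ell$, add up to $\rho(s)$ and satisfy
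$$\row(D^{(j)})\leq\kappa\,2^{-j/2},\qquad\col(D^{(j)})\leq\kappa\,2^{j/2},\qquad\text{where }\kappa^2=9C_1r\log n.$$

Conjugating by the unitary associated with inversion gives a decomposition $\lambda(s)=\sum_lE^{(l)}$ with the same bounds. The entries of $E^{(l)}$ lie in $\rho(G)'=\lambda(G)''$, so they commute with those of $D^{(j)}$. We can therefore use $\|\sum x_iy_i\|\leq\row(x)\col(y)$ in either order, obtaining
$$\Big\|\sum_iD_i^{(j)}E_i^{(l)}\Big\|\leq\kappa^2\,2^{-|j-l|/2}.$$
Summing over $j$ and $l$ gives, with $C_2$ depending only on $G$,
$$\Big\|\sum_i\gamma(s_i)\Big\|\leq C_2(\log n)^2\,\Big\|\sum_i\rho(s_i)\Big\|.$$
Both sums are self-adjoint. Apply this inequality to the $n^m$ words of length $m$ in the $s_i$, take $m$th roots and let $m\to\infty$. We get $\|\gamma(\mu)\|\leq\|\rho(\mu)\|=\|\lambda(\mu)\|$ for $\mu=\frac1n\sum\delta_{s_i}$. By approximation this holds for all finitely supported symmetric probability measures. The general case follows by considering $\check\mu*\mu$.

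The reverse inequality is Herz's majorisation and holds in every group. Indeed, $\gamma\otimes\lambda$ is a multiple of $\lambda$. Realising it on $L^2(G;L^2(G))$ and taking pointwise norms shows that $\|(\gamma\otimes\lambda)(\mu)\|\leq\|\gamma(\mu)\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
Amenable groups are unitarisable and inner amenable~\cite{Dix,LP}. Conversely, suppose that $G$ has both properties. By Day's convexity argument, $\gamma$ has almost invariant vectors for every finite subset of $G$. Hence $\|\lambda(\mu)\|=\|\gamma(\mu)\|=1$ for every finitely supported probability measure $\mu$. It follows that $\lambda$ has almost invariant vectors for every finite subset. A weak-$*$ limit of their squared moduli is a left invariant mean on $L^\infty(G)$.
\end{proof}

\section{Injectivity}\label{sec:inj}
The following notation will be used until Section~\ref{sec:ex}. Let $G$ be unimodular, let $K<G$ be compact and set $X=G/K$. We view the elements of $\Hecke=C_c(K\backslash G/K)$ as invariant kernels on $X$. They form a weakly dense subalgebra of the commutant $M$ of $G$ on $L^2(X)$. The transpose of an operator $S$ is denoted by $S^t$.

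If $K$ is open, we give $X$ the counting measure and the base point $o=K$. Then $\tau(S)=S(o,o)$ is a faithful normal trace on $M$, and $\|S\|_2=\|S\delta_o\|$. If $G$ is moreover compactly generated, $X$ carries an invariant, connected, locally finite graph structure, called a Cayley--Abels graph. An operator has \emf{propagation} at most $R$ if its kernel vanishes on pairs at distance greater than $R$.

We need four known results. Tensor norms are minimal.
\begin{enumerate}
\item[(a)] If a finite von Neumann algebra is not injective, then it contains unitaries $u_1,\dots,u_n$ and a central projection $z\neq0$ with $\|\sum zu_i\otimes\overline{zu_i}\|<n$ \cite[Lemma~2.2]{Haa}.
\item[(b)] If $\|\sum y_i\otimes\overline{y_i}\|<r$, then $y=a+b$ for tuples of operators with $\row(a),\col(b)\leq\sqrt r$. This follows from the interpolation description of $OH$ in~\cite[\S\S1--2]{Pis96}.
\item[(c)] Let $d_1,\dots,d_n$ belong to an exact $C^*$-algebra. Let $Y_i$ be independent $k\times k$ matrices with independent complex Gaussian entries of variance $1/k$. Then almost surely $\limsup_k\|\sum d_i\otimes Y_i\|\leq\row(d)+\col(d)$ \cite[Theorem~4.5]{HT}.
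\item[(d)] If $G$ is exact, its Cayley--Abels graphs have property~A~\cite{BCL,DL}. Thus for all $R,\delta>0$ there are a radius $R'$ and a unital completely positive Schur multiplier $m$ on $B(\ell^2X)$ such that $\|m-\mathrm{id}\|_{\mathrm{cb}}\leq\delta$ on operators of propagation at most $R$. Moreover, $m$ factors through the compressions to the balls of radius $R'$ via a unital completely positive map, and its values have propagation at most $2R'$. In particular, the norm closure of $\Hecke$ is exact, hence locally reflexive. See~\cite[\S5.5 and \S9.4]{BO}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
We first make a reduction, using the permanence properties of injectivity~\cite[\S6]{Con}. The kernel of the modular function is open and normal with abelian quotient. It is an increasing union of compactly generated open subgroups, and these are unimodular, exact and unitarisable. We may thus assume that $G$ is unimodular and compactly generated. As $K$ runs through the compact open subgroups, the algebras $M$ are the corners of $\rho(G)''$ defined by projections increasing to $1$. It is therefore enough to show that each $M$ is injective.

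Suppose that $M$ is not, and take $z$ and $u_i$ as in~(a). Given $\varepsilon>0$, replace the $u_i$ by all words of some large length in them, keeping $z$ fixed. Then $x_i=zu_i$ satisfy $\|\sum x_i\otimes\overline{x_i}\|<r:=\varepsilon n$. By local reflexivity, there are complete contractions from the span of the $x_i$ to the norm closure of $\Hecke$ that converge to the identity pointwise weakly. Since $\|\cdot\|_2$ is weakly lower semicontinuous, a small perturbation of the images gives $y_i\in\Hecke$ with
$$\Big\|\sum y_i\otimes\overline{y_i}\Big\|<r,\qquad\sum\|y_i\|_2^2>\tfrac12n\,\tau(z).$$

Write $y=a+b$ as in~(b). Choose $m$ as in~(d) with $\col(y-m(y))\leq\sqrt r$, and put $A_i=m(a_i)$. Then $\row(A)\leq\sqrt r$ and $\col(y-A)\leq2\sqrt r$. Since $y$ is invariant,
$$\row(A-gA)\leq2\sqrt r,\qquad\col(A-gA)\leq4\sqrt r\qquad(g\in G).$$
The propagation of $A_i-gA_i$ is bounded independently of $g$. A second application of~(d), with $\delta=\frac12$, thus gives a radius $R'$ such that
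$$\osc\Big(\sum A_i\otimes c_i\Big)\leq2\,\Big\|\sum d_i\otimes c_i\Big\|$$
for all matrices $c_i$. Here $d_i$ is the family of all compressions of all $A_i-gA_i$ to balls of radius $R'$. The $d_i$ lie in a product of matrix algebras of bounded size, which is exact, so~(c) applies.

The Gram matrix of the $k^{-1/2}Y_i$ tends to the identity as $k\to\infty$, and the norms $\|Y_i\|$ stay bounded. Orthonormalising, we obtain for large $k$ orthonormal $k\times k$ matrices $c_i$ with $\osc(\sum A_i\otimes c_i)\leq14\sqrt{r/k}$. Lemma~\ref{lem:coeff} provides $F_i\in M$ with
$$\row(F)\leq(1+14C)\sqrt r,\qquad\col(y-F)\leq(2+14C)\sqrt r.$$
As $\tau$ is a trace, it follows that $\sum\|y_i\|_2^2\leq(3+28C)^2\varepsilon n$. This is a contradiction when $\varepsilon$ is small.
\end{proof}

\section{Hardy and Gelfand}\label{sec:gelfand}
Let $T\in\Hecke$ be non-negative and symmetric, with $\|T\|<1$. Put $Q=1-T$ and $Q(f)=\langle Qf,f\rangle$. Let $w=e^u$ be a positive function on $X$ with $Tw\leq w$, and assume that $u(x)-u(y)$ is bounded on the set where $T(x,y)>0$. Define
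$$t(x,y)=\tfrac12\big(u(y)-u(x)\big),\qquad\nabla f(x,y)=e^{t(x,y)}f(x)-e^{-t(x,y)}f(y).$$
Expanding the square yields the classical ground state form of Hardy's inequality:
\begin{equation}\label{eq:hardy}
\iint T\,|\nabla f|^2=2\int\frac{Tw}w\,|f|^2-2\langle Tf,f\rangle\leq2\,Q(f).
\end{equation}
The commutator $J=[u,T]$ is a bounded antisymmetric operator with kernel $-2tT$. We shall compare~\eqref{eq:hardy} for two superharmonic functions, an idea familiar from the construction of Hardy weights~\cite{DFP}.

\begin{prop}\label{prop:hardy}
If $G$ is unitarisable, there is $F\in M$ with $F^t=-F$ and
$$|\langle(J-F)f,h\rangle|\leq2C\,Q(f)^{1/2}Q(h)^{1/2}\qquad(f,h\in L^2(X)).$$
\end{prop}

\begin{proof}
Fix $g\in G$ and use primes for the objects attached to the translate $gw$, so that $J'=gJ$. By antisymmetry of $t-t'$,
$$\langle(J-J')f,h\rangle=-\iint T\,(t-t')\,\big(f(y)\bar h(x)-f(x)\bar h(y)\big).$$
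On the other hand, a direct expansion gives
$$2\sinh(t-t')\,\big(f(y)\bar h(x)-f(x)\bar h(y)\big)=\nabla f\cdot\nabla'\bar h-\nabla'f\cdot\nabla\bar h.$$
Since $|s|\leq|\sinh s|$, the Cauchy--Schwarz inequality and~\eqref{eq:hardy} imply
$$|\langle(J-J')f,h\rangle|\leq2\,Q(f)^{1/2}Q(h)^{1/2}.$$
In other words, $A=Q^{-1/2}JQ^{-1/2}$ satisfies $\osc(A)\leq2$. Lemma~\ref{lem:C} gives $F_0\in M$ within distance $2C$ of $A$. As $A^t=-A$, we may replace $F_0$ by $\frac12(F_0-F_0^t)$. Take $F=Q^{1/2}F_0\,Q^{1/2}$.
\end{proof}

For a Gelfand pair, $G$ is unimodular and $M$ is commutative. Then $J$, which is the velocity of $u$ along the flow $e^{isT}$, is almost a conserved quantity. But $u$ will be bounded above, so it cannot drift at a steady rate for all times. This is the idea of the proof.

\begin{proof}[Proof of Theorem~\ref{thm:hardy} for Gelfand pairs]
Suppose that $G$ is unitarisable and not amenable. By Kesten's criterion~\cite[Appendix~G]{BHV}, there is a symmetric probability density $T_0\in\Hecke$ with $T_0(e)>0$ and $\|T_0\|<1$. For $\|T_0\|<\alpha\leq1$, put
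$$T=T_0/\alpha,\qquad v=\sum_{j\geq0}T^jv_0,\qquad w=Tv,$$
where $v_0\in L^2(X)$ is strictly positive. Then $w=e^u$ is positive, continuous and bounded, and $Tw\leq w$.

The set $U=\{T_0>0\}\subseteq G$ is a symmetric open identity neighbourhood, and the closure of $U^2$ is a compact subset of $U^3$. Hence there is $\Lambda\geq1$ with $T_0(y,z)\leq e^\Lambda T_0^3(x,z)$ whenever $T_0(x,y)>0$. For such $x,y$ we get $w(y)\leq e^\Lambda(T^3v)(x)\leq e^\Lambda w(x)$. Thus $d(x,y)=u(x)-u(y)$ satisfies $|d|\leq\Lambda$ wherever $T>0$, and $\Lambda$ does not depend on $\alpha$.

We claim that every compactly supported $f\in L^2(X)$ satisfies
\begin{equation}\label{eq:slow}
|\langle iJf,f\rangle|\leq4C\,Q(f).
\end{equation}
Put $f_s=e^{isT}f$ and $\varphi(s)=\langle iJf_s,f_s\rangle\in\RR$. The operator $F$ of Proposition~\ref{prop:hardy} commutes with $T$. So $\langle Ff_s,f_s\rangle$ and $Q(f_s)$ are constant, and therefore $|\varphi(s)-\varphi(0)|\leq4CQ(f)$. For the bounded function $u_n=\max(u,-n)$, the derivative of $\langle u_nf_s,f_s\rangle$ is $\langle i[u_n,T]f_s,f_s\rangle$. Integrate this and let $n\to\infty$. Since the kernel of $[u_n,T]$ is dominated by $\Lambda T$, we obtain
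$$s\,\varphi(0)-4C|s|\,Q(f)\leq\int_0^s\varphi\leq(\sup u)\|f\|^2-\langle uf,f\rangle\qquad(s\in\RR).$$
Letting $s\to\pm\infty$ proves~\eqref{eq:slow}.

Now let $f\geq0$ be a compactly supported unit vector and apply~\eqref{eq:slow} to $e^{i\theta u}f$. This gives
$$\iint T\,d\sin(\theta d)\,f(x)f(y)\leq4C\Big(Q(f)+\iint T\,(1-\cos\theta d)\,f(x)f(y)\Big).$$
Choose $\theta=\min(1/\Lambda,1/(8C))$. Then $d\sin(\theta d)\geq\theta d^2/2$ and $1-\cos\theta d\leq\theta^2d^2/2$, whence
\begin{equation}\label{eq:flat}
\iint T\,d^2f(x)f(y)\leq16\,C\theta\inv Q(f).
\end{equation}
The numbers $a=e^tf(x)$ and $b=e^{-t}f(y)$ satisfy $\min(a,b)^2\leq f(x)f(y)$. Writing $f(x)-f(y)=e^{-t}a-e^tb$, we deduce that wherever $T>0$,
$$|f(x)-f(y)|\leq e^{\Lambda/2}\Big(|\nabla f|+|d|\sqrt{f(x)f(y)}\Big).$$
Together with~\eqref{eq:hardy} and~\eqref{eq:flat}, this yields a constant $C'$ independent of $\alpha$ and $f$ such that
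$$2(1-\|T_0\|)\leq\iint T_0\,\big(f(x)-f(y)\big)^2\leq C'Q(f).$$
However, $Q(f)=1-\langle T_0f,f\rangle/\alpha$ can be made arbitrarily small by taking $\alpha$ close to $\|T_0\|$ and choosing $f$ suitably. This is a contradiction.
\end{proof}

In particular, \emph{a connected unitarisable group is amenable}. Indeed, its quotient by the amenable radical is a semisimple Lie group with trivial centre, and this forms a Gelfand pair with a maximal compact subgroup.

\section{Rapid decay}\label{sec:RD}
Let $G$ be compactly generated, unimodular and totally disconnected, with a Cayley--Abels graph $X$. Write $B_R$ for the ball of radius $R$ around $o$. Let $N(R)$ be the maximum of $\|b\|/\|b\|_2$ over the non-zero, non-negative $b\in\Hecke$ of propagation at most $R$.

\begin{prop}\label{prop:RD}
If $G$ is unitarisable and $N$ is bounded by a polynomial, then $G$ is amenable.
\end{prop}

We shall construct a kernel $T$ whose norm is almost attained on vectors $f$ and $h$, with $f$ supported in $B_R$ and $h$ much more spread out. The commutator $[u,T]$ detects this difference, whereas invariant antisymmetric operators do not.

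\begin{proof}
Suppose that $G$ is not amenable, so that $|B_R|\geq e^{\eta R}$ for some $\eta>0$. Let $\alpha\geq1$ be an integer with $N(R)\leq R^\alpha$ for large $R$, and put $k=4\alpha$. Choose an integer $\ell\geq1$ so large that
\begin{equation}\label{eq:ell}
4\,|B_R|^{2k+1}e^{-\eta\ell R/2}\leq e^{-R}\qquad(R\geq1),
\end{equation}
and put $L=4k+\ell$. The polynomial bound implies that there are arbitrarily large integers $R$ with $N(LR)\leq L^{\alpha+1}N(R)$. Fix such an $R$, and a non-negative $b$ of propagation at most $R$ with $\|b\|_2=1$ and $\|b\|=N(R)$.

Let $c_0$ be the indicator function of the pairs at distance at most $\ell R$. Define symmetric kernels $c_{j+1}=b_jc_jb_j^t$, where $b_j=b$ for even $j$ and $b_j=b^t$ for odd $j$. Non-negative elements of $\Hecke$ satisfy $\|aa'\|_2\geq\|a\|_2\|a'\|_2$, as one sees by discarding cross terms. Since $c_{2k}=(b^tb)^kc_0(b^tb)^k$ and $\|(b^tb)^k\|=N(R)^{2k}$, we have
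$$\|c_{2k}\|_2\geq N(R)^{4k}N(2kR)^{-2}\|c_0\|_2.$$
If $R$ is large, there is therefore $j<2k$ with
$$\|c_{j+1}\|_2\geq N(R)^2N(2kR)^{-1/k}\|c_j\|_2\geq R^{-1/2}N(R)^2\|c_j\|_2.$$
Rename $b_j$ as $b$, and put $c=c_j$ and $T=c_{j+1}=bcb^t$. Then $\|T\|_2\geq R^{-1/2}N(R)\|bc\|_2$. As $T$ has propagation at most $LR$, we also have $\|T\|\leq L^{\alpha+1}N(R)\|T\|_2$. Hence
\begin{equation}\label{eq:extremal}
\|T\|\,\|bc\|_2\leq L^{\alpha+1}R^{1/2}\|T\|_2^2.
\end{equation}

Put $V=|B_R|$ and $T_1=T/(2\|T\|)$. Choose $w_0>0$ with $w_0\geq1$ on $B_R$ and $\|w_0\|\leq2V^{1/2}$. Then $w=e^u=\sum_{n\geq0}T_1^nw_0$ satisfies $T_1w\leq w$ and $\|w\|\leq4V^{1/2}$. Since $T_1(x,y)w(y)\leq w(x)$ and $T_1$ takes finitely many values, Proposition~\ref{prop:hardy} applies to $T_1$ and $w$. Its conclusion for $f=b\delta_o$ and $h=bc\delta_o$, multiplied by $2\|T\|$, reads
$$|\langle([u,T]-F)f,h\rangle|\leq6C\,\|T\|\,\|bc\|_2$$
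for some antisymmetric $F\in M$. Now $\langle Ff,h\rangle=\tau(cb^tFb)=\tau(FT)$, and this vanishes because $T$ is symmetric. By~\eqref{eq:extremal},
\begin{equation}\label{eq:upper}
|\langle[u,T]f,h\rangle|\leq6CL^{\alpha+1}R^{1/2}\|T\|_2^2.
\end{equation}

We next bound the same quantity from below. We have $u\geq0$ on the support of $f$, and the non-negative function $(Tf)h$ has sum $\tau(T^2)=\|T\|_2^2$. Jensen's inequality thus gives
$$\langle[u,T]f,h\rangle\leq\langle u\,Tf,h\rangle\leq\|T\|_2^2\,\log\frac{\|w\|\,\|Tf\|\,\|h\|_\infty}{\|T\|_2^2}.$$
The row and column sums of $b$ are at most $V^{1/2}$. Hence $\|Tf\|=\|Tb\|_2\leq V^{1/2}\|T\|_2$ and $\|h\|_\infty\leq V^{2k}$. Moreover, $\|T\|_2\geq\|c_0\|_2\geq e^{\eta\ell R/2}$. By~\eqref{eq:ell}, the logarithm is at most $-R$. Comparing with~\eqref{eq:upper}, we get $R^{1/2}\leq6CL^{\alpha+1}$, which fails for large $R$.
\end{proof}

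\begin{proof}[Proof of Theorem~\ref{thm:hardy} for rapid decay]
Let $G$ be unitarisable with rapid decay. Its identity component $H$ is unitarisable by Lemma~\ref{lem:sub}, hence amenable by Section~\ref{sec:gelfand}.

We check that $G/H$ has rapid decay. Let $f$ be a function on $G/H$ supported on the image of $V^R$. The Haar measure $m(gH)$ of $\{h\in H:gh\in V^{R+1}\}$ is bounded below on this image by the measure of $V\cap H$. The function
$$\tilde f(g)=f(gH)\,1_{V^{R+1}}(g)/m(gH)$$
integrates to $f$ along the cosets, and $\|\tilde f\|_2$ is at most a constant times $\|f\|_2$. As $H$ is amenable, $\|\lambda_{G/H}(f)\|\leq\|\lambda_G(\tilde f)\|$. This proves rapid decay for $G/H$.

Rapid decay forces unimodularity, as one sees by testing it on the right translates of a fixed function. Proposition~\ref{prop:RD} now shows that $G/H$ is amenable, and hence so is $G$.
\end{proof}

\section{Examples}\label{sec:ex}
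\begin{proof}[Proof of Corollary~\ref{cor:list}]
Let $\mathscr D$ be the class of groups that are either amenable or non-unitarisable. By Lemma~\ref{lem:sub}, it is closed under extensions and increasing unions of open subgroups. It contains the compact groups, the discrete groups and the connected groups. This gives~(i). It also gives~(ii), since the elementary groups are those built from profinite and discrete groups by these two operations.

\smallskip
(iii) By~\cite[Corollary~1.2]{CS}, such a group is an iterated extension of elementary groups and of groups $\mathbf H(k)/Z$. Here $\mathbf H$ is simply connected, absolutely simple and isotropic over a local field $k$, and $Z$ is the centre. The latter groups belong to Gelfand pairs~\cite{Mac}.

\smallskip
(iv) The usual proof of rapid decay (compare~\cite{Jol}) bounds $N(R)$, as follows. Let $I(x,y)$ be the $\delta$-neighbourhood of the union of the geodesics from $x$ to $y$. For large enough $\delta$, the sets $I(x,y)$, $I(y,z)$ and $I(z,x)$ always have a common point. Moreover, $I(x,y)$ has $O(R)$ points within distance $R+\delta$ of either endpoint.

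Let $a,b,c\in\Hecke$ be non-negative, with $a$ of propagation at most $R$. Unimodularity allows us to move the base point to the common point (mass transport), so that
$$\tau(abc)\leq\sum_{x,y,z}a_o(x,y)\,b_o(y,z)\,c_o(z,x).$$
The subscript means that each kernel is restricted to the pairs $(p,q)$ for which $o\in I(p,q)$ lies within distance $R+\delta$ of $p$ or $q$. By mass transport again, the Hilbert--Schmidt norm of $b_o$ is $O(R^{1/2})\|b\|_2$, and likewise for $a_o$ and $c_o$. Thus $N(R)=O(R^{3/2})$ and Proposition~\ref{prop:RD} applies.

\smallskip
(v) If the Weyl group $W$ is finite, the group is compact. Otherwise, choose a minimal infinite standard parabolic subgroup $W_J$. It is an irreducible Euclidean or a compact hyperbolic simplex group~\cite[\S6.9]{Dav}. The stabiliser of a $J$-residue is open; let $P$ be its image in the automorphism group of that residue. Then $P$ is closed and strongly transitive. It is generated by compact subgroups, hence unimodular. In the Euclidean case $P$ belongs to a Gelfand pair~\cite[Theorem~1.1]{CC}, and in the other case it is hyperbolic~\cite[\S18.3]{Dav}. Thus $P\in\mathscr D$.

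If $P$ were amenable, it would fix a point at infinity or preserve a flat~\cite{AB}. The first is impossible: the point would lie in the boundary of an apartment, whose stabiliser acts on it as $W_J$. The second is impossible because $P$ acts cocompactly and the residue, being thick, has exponential growth. So $P$ is not unitarisable, and by Lemma~\ref{lem:sub} neither is the original group.
\end{proof}

\section{Further considerations}\label{sec:further}
\subsection{}
Let $G$ be unimodular and unitarisable, and let $K<G$ be compact and open. Testing Theorem~\ref{thm:conj} on the indicator function of $K$ gives
$$\sum_g\frac{\mu(g)}{[K:K\cap gKg\inv]}\leq\|\lambda(\mu)\|.$$
In a non-amenable unitarisable group, conjugation would therefore have to distort $K$ exponentially fast along every finitely supported random walk with $\|\lambda(\mu)\|<1$.

\subsection{}
Apart from passing to subgroups and quotients, our arguments apply Lemma~\ref{lem:C} only inside multiples of the regular representation. This cannot suffice in general.

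\begin{prop}
For the non-amenable group $G=\QQ_p^2\rtimes\mathrm{SL}_2(\QQ_p)$, the conclusion of Lemma~\ref{lem:C} holds with $C=2$ for every multiple $\pi$ of $\lambda$.
\end{prop}

\begin{proof}
Suppose that $\osc(A)\leq1$. Averaging over $\QQ_p^2$ gives an operator $A_1$ that commutes with $\pi(\QQ_p^2)$ and satisfies $\|A-A_1\|\leq1$ and $\osc(A_1)\leq1$. The group $G$ acts transitively on the non-trivial characters of $\QQ_p^2$, with a solvable stabiliser $P$. The trivial character has spectral measure zero. By Mackey's imprimitivity theorem, $\pi$ is induced from a representation $\sigma$ of $P$, and $A_1$ is given by an operator-valued function $\varphi$ on $G$ with $\varphi(xp)=\sigma(p)\inv\varphi(x)\sigma(p)$.

We have $\|\varphi(x)-\varphi(y)\|\leq1$ for almost all $(x,y)$. Hence the set of operators $B$ with $\|\varphi(x)-B\|\leq1$ for almost all $x$ is non-empty. It is convex, weakly compact and invariant under conjugation by $\sigma(P)$, so it contains a fixed point. The corresponding constant function is an element of $\pi(G)'$ within distance $2$ of $A$.
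\end{proof}

This group is nevertheless non-unitarisable, because of its quotient $\mathrm{SL}_2(\QQ_p)$.

\subsection{}
By Lemma~\ref{lem:sub} and the connected case, a counterexample to Dixmier's problem can be chosen compactly generated and totally disconnected, with trivial amenable radical. Consider any non-amenable group obtained from it by repeatedly taking open subgroups, closed normal subgroups and quotients. Such a group is not inner amenable, does not have rapid decay and belongs to no Gelfand pair. It is either non-exact or has an injective von Neumann algebra. We know of no candidate. Does the conclusion of Lemma~\ref{lem:C} fail for the multiples of $\lambda$ whenever a non-trivial group has trivial amenable radical? A positive answer would settle the problem.

\end{document}
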